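# A short proof of the a priori estimates for the Type IIB flow

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fei, Phong, Picard and Zhang proved that, along the Type IIB flow, bounds on the metric and on the torsion 1-form imply estimates of all orders. We give a short proof that uses no connection, no curvature and no Calabi-type computation. In suitable coordinates the flow is a quadratic conservation law for a divergence-free matrix whose inverse is a subsolution. This yields a Liouville theorem, and the estimates follow by rescaling. A separate last section shows that the torsion hypothesis can be dropped.

## 1. Introduction

Let $X$ be a compact complex manifold of dimension $n\ge3$ with a nowhere vanishing holomorphic $(n,0)$-form $\Omega$. For a Hermitian metric $\omega=ig_{\bar kj}\,dz^j\wedge d\bar z^k$, define $\|\Omega\|_\omega$ and the torsion 1-form $\tau$ by
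$$
i^{n^2}\Omega\wedge\bar\Omega=\|\Omega\|_\omega^2\,\frac{\omega^n}{n!},\qquad \tau_l=g^{p\bar q}(\partial_pg_{\bar ql}-\partial_lg_{\bar qp}).
$$
Let $\omega_0$ be a Hermitian metric with $d(\|\Omega\|_{\omega_0}\omega_0^{n-1})=0$, and let $\Psi$ be a smooth closed real $(n-1,n-1)$-form. The Type IIB flow is
$$
\partial_t(\|\Omega\|_\omega\,\omega^{n-1})=i\partial\bar\partial\omega^{n-2}-\Psi,\qquad\omega(0)=\omega_0.\tag{1}
$$

**Theorem 1** (Fei–Phong–Picard–Zhang [FPPZ, Theorem 1]). *Let $\omega(t)$ be a smooth solution of (1) on $[0,T]$ with*
$$
K_1^{-1}\omega_0\le\omega(t)\le K_1\omega_0,\qquad|\tau|\le K_2.
$$
*Then for every $\alpha\in(0,1)$,*
$$
\|g\|_{C^{2+\alpha,1+\alpha/2}(X\times[0,T])}\le C,
$$
*where $C$ depends only on $\alpha$, $K_1$, $K_2$, $(X,\omega_0,\Omega)$ and $\Psi$, and not on $T$. The same holds for every higher Hölder norm.*

The condition $n\ge3$ is implicit in [FPPZ], where one divides by $n-2$. It is necessary: on a flat torus of complex dimension 2, the metrics $e^{\sin Nt}\omega_0$ solve (1) with $\Psi=0$ and $\tau=0$ for every $N$.

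### Previous work

The proof in [FPPZ] starts from a theorem of Fei and Phong [FP], obtained by a long Hodge-star computation, which rewrites (1) as a Hermitian curvature flow. It computes the evolution of Calabi's quantity $|\hat\nabla g|^2$ using the Bianchi identities with torsion, and estimates six groups of error terms. It then applies the maximum principle to a combination of this quantity, a trace and the dilaton. Regularity theory for quasilinear systems finishes the proof.

Gallo and Vezzoni [GV] recently extended the Calabi computation to general Hermitian flows, assuming a bound on the full torsion. I know of no other proof of Theorem 1, and of no version without a torsion hypothesis.

### What is new

Sections 2–4 prove Theorem 1 directly from (1), using no result of [FPPZ] or [FP]. No evolution equation for a derivative of the metric is computed. The only pointwise differential inequality needed is one application of Cauchy–Schwarz (Lemma 3). The proof uses compactness, so the constant $C$ is not explicit.

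The method also gives a stronger result. It is proved in Section 5, which is not needed for Theorem 1.

**Theorem 2.** *Theorem 1 holds without the hypothesis on $\tau$, with $C$ independent of $K_2$. If $\Psi=0$, the single hypothesis $\omega(t)\le K_1\omega_0$ suffices.*

Several ideas come from elsewhere. The conformal change in Section 2 is that of [FP], and equation (7) with $\psi=0$ is Ustinovskiy's coordinate form of his flow [U]. Combining matrix subsolutions, a determinant constraint and the weak Harnack inequality is the Evans–Krylov mechanism, which Streets [S] applied to the pluriclosed flow. Lemma 4 is a parabolic analogue of the mean value argument of [LLZ]. Deducing estimates from Liouville theorems is a standard strategy; see for example [HT].

### Notation and tools

Write $Q_R=B_R\times(-R^2,0]$ and $Q_\infty=\mathbb C^n\times(-\infty,0]$. The spatial gradient is $D$, the mean over a set $S$ is $\operatorname{avg}_S$, and $C^{k+\alpha}$ stands for $C^{k+\alpha,(k+\alpha)/2}$. Fix $\alpha\in(0,1)$ and a finite $m>(2n+2)/(1-\alpha)$.

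We use three textbook facts about the scalar linear operator
$$
L=\partial_t-a^{p\bar q}\partial_p\partial_{\bar q},\qquad a=a^*,\quad K^{-1}I\le a\le KI.
$$

**(H) Weak Harnack inequality** ([T]; [L, Ch. VI]). Suppose that $L$ is also in divergence form, that is, $Lu=\partial_tu-\operatorname{Re}\partial_p(a^{p\bar q}\partial_{\bar q}u)$ for real $u$. If $w\ge0$ and $Lw\ge0$ on $Q_\infty$, then for $R>0$ and $0<\sigma<\frac12$,
$$
\operatorname{avg}_{B_R\times(-R^2,-2\sigma R^2)}w\ \le\ C(n,K,\sigma)\inf_{B_R\times(-\sigma R^2,0]}w .
$$

**(W) Interior $W^{2,1}_m$ estimate** ([LSU, Ch. IV], with Sobolev embedding). If $u\in W^{2,1}_m(Q_2)$, its norms in $W^{2,1}_m(Q_1)$ and $C^{1+\alpha}(Q_1)$ are bounded in terms of $K$ and the norms $\|a\|_{C^\alpha}$, $\|u\|_\infty$, $\|Lu\|_\infty$ on $Q_2$.

**(S) Schauder estimate** ([LSU, Ch. IV]). If moreover $a$ and $Lu$ are bounded in $C^{k+\alpha}(Q_2)$, then $u$ is bounded in $C^{k+2+\alpha}(Q_1)$. The same holds with both cylinders intersected with $\{t\ge t_0\}$, given a $C^{k+2+\alpha}$ bound for $u(\cdot,t_0)$.

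## 2. The flow as a conservation law

Call holomorphic coordinates *adapted* if $\Omega=dz^1\wedge\dots\wedge dz^n$. They exist near every point: in any chart, replace $z^1$ by a $z^1$-primitive of the coefficient of $\Omega$. In adapted coordinates put
$$
\rho=\|\Omega\|_\omega=(\det g)^{-1/2},\qquad h=\rho g,\qquad a=(a^{j\bar k})=h^{-1}.
$$
The matrices $h$ and $a$ represent global tensors on $X$. Since $\det a=\rho^{2-n}$, we have
$$
g=(\det a)^{1/(n-2)}a^{-1}.\tag{2}
$$
It therefore suffices to estimate $a$.

Let $dV=i^{n^2}\Omega\wedge\bar\Omega$ and $e^{j\bar k}=i\,dz^j\wedge d\bar z^k$. These forms have constant coefficients. Since $\omega^n/n!=\rho^{-2}dV$ and $g^{j\bar k}=\rho a^{j\bar k}$, the usual trace formulas read
$$
\begin{aligned}
e^{j\bar k}\wedge\rho\,\omega^{n-1}&=(n-1)!\;a^{j\bar k}\,dV,\\
e^{j\bar k}\wedge e^{p\bar q}\wedge\omega^{n-2}&=(n-2)!\,\big(a^{j\bar k}a^{p\bar q}-a^{j\bar q}a^{p\bar k}\big)\,dV.
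\end{aligned}
$$
The form $\rho\,\omega^{n-1}$ is closed at $t=0$ and has closed time derivative, so it stays closed. By the first formula, this says
$$
\partial_ja^{j\bar k}=0,\qquad\partial_{\bar k}a^{j\bar k}=0.\tag{3}
$$
Now wedge (1) with $e^{j\bar k}$, use $i\partial\bar\partial=e^{p\bar q}\wedge\partial_p\partial_{\bar q}$, and take $t/(n-1)$ as the new time variable. We keep the letters $t$ and $T$. The flow becomes
$$
\partial_ta^{j\bar k}=\partial_p\partial_{\bar q}\big(a^{j\bar k}a^{p\bar q}-a^{j\bar q}a^{p\bar k}\big)+\psi^{j\bar k},\tag{4}
$$
where the fixed smooth matrix $\psi$ is defined by $(n-2)!\,\psi^{j\bar k}dV=-e^{j\bar k}\wedge\Psi$.

We record three consequences of (3). First,
$$
\tau_l=\rho\,\partial_p(a^{p\bar q}g_{\bar ql})-\partial_l\log\det g=\rho\,\partial_l\rho^{-1}+2\partial_l\log\rho=\frac{\partial_l\log\det a}{2-n}.\tag{5}
$$
Second, $L=\partial_t-a^{p\bar q}\partial_p\partial_{\bar q}$ is in divergence form:
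$$
Lu=\partial_tu-\partial_p(a^{p\bar q}\partial_{\bar q}u)=\partial_tu-\partial_p\partial_{\bar q}(a^{p\bar q}u).\tag{6}
$$
Third, (4) is equivalent to
$$
La^{j\bar k}=-\partial_pa^{j\bar q}\,\partial_{\bar q}a^{p\bar k}+\psi^{j\bar k}.\tag{7}
$$

**Lemma 3.** *If a smooth matrix $a>0$ solves (7) with $\psi=0$, then $h=a^{-1}$ satisfies the matrix inequality*
$$
Lh\le-a^{p\bar q}(\partial_{\bar q}h)\,a\,(\partial_ph)\le0.
$$

*Proof.* The equation and the claim are tensorial under linear changes of coordinates, so we may assume $a=I$ at the point considered. Differentiating $ha=I$ gives, at that point, $Dh=-Da$ and
$$
Lh+\sum_p\partial_{\bar p}h\,\partial_ph=-La-\sum_p\partial_pa\,\partial_{\bar p}a.
$$
Contract the right side with $\xi_j\bar\xi_k$, and put $Y_{pq}=\xi_j\partial_pa^{j\bar q}$. By (7) the result is
$$
\sum_{p,q}Y_{pq}\overline{Y_{qp}}-\sum_{p,q}|Y_{pq}|^2,
$$
which is nonpositive by Cauchy–Schwarz. The second inequality of the lemma holds because $\partial_{\bar p}h=(\partial_ph)^*$. ∎

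## 3. A Liouville theorem

An *ancient solution* is a smooth Hermitian matrix $a$ on $Q_\infty$ that satisfies (3) and (4) with $\psi=0$, and $K^{-1}I\le a\le KI$ for some $K$.

**Lemma 4.** *For every ancient solution there is a constant matrix $A$, with $K^{-1}I\le A\le KI$, such that $a\ge A$ everywhere and $\operatorname{avg}_{Q_R}|a-A|\to0$ as $R\to\infty$.*

*Proof.* Fix $\xi\in\mathbb C^n$ and let $w=\sup_{Q_\infty}(\xi^*h\xi)-\xi^*h\xi$. Then $w$ is bounded, $\inf w=0$, and $Lw\ge0$ by Lemma 3. By (6) we may apply (H), whose right side tends to $0$ as $R\to\infty$. The cylinder on its left side omits only a fraction $2\sigma$ of $Q_R$, and $\sigma$ is arbitrary. Hence
$$
\operatorname{avg}_{Q_R}\xi^*h\xi\ \longrightarrow\ \sup_{Q_\infty}\xi^*h\xi\qquad\text{for every }\xi.
$$
By polarization, $\operatorname{avg}_{Q_R}h$ converges to a matrix $H$, and the display shows that $h\le H$ everywhere. Consequently
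$$
\operatorname{avg}_{Q_R}|H-h|\le\operatorname{avg}_{Q_R}\operatorname{tr}(H-h)\to0.
$$
Take $A=H^{-1}$. The lemma follows because inversion reverses order and is Lipschitz on matrices between $K^{-1}I$ and $KI$. ∎

**Proposition 5.** *An ancient solution whose determinant depends only on $t$ is constant.*

*Proof.* By Lemma 4, the eigenvalues $\mu_j$ of $A^{-1}(a-A)$ lie in $[0,K^2]$. Put
$$
f(z,t)=\operatorname{tr}(A^{-1}a)-n=\sum_j\mu_j,\qquad\delta(t)=\frac{\det a}{\det A}-1=\prod_j(1+\mu_j)-1.
$$
Then $0\le f\le\delta\le C_0f$ with $C_0=C_0(n,K)$. Lemma 4 gives $\inf f=0$, so $\inf\delta=0$.

Take $\phi\in C_c^\infty(B_1)$ with $\phi\ge0$ and $\int\phi=1$, and let $\phi_R(z)=R^{-2n}\phi(z/R)$. Since $f$ is affine in $a$, equation (4) and two integrations by parts give $|\frac d{dt}\int f\phi_R|\le CR^{-2}$. Thus, for all $s,t\le0$,
$$
\frac{\delta(t)}{C_0}\le\int f(\cdot,t)\,\phi_R\le\int f(\cdot,s)\,\phi_R+\frac{C|t-s|}{R^2}\le\delta(s)+\frac{C|t-s|}{R^2}.
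$$
Let $R\to\infty$ and then take the infimum over $s$. We get $\delta\equiv0$, so $a\equiv A$. ∎

## 4. Proof of Theorem 1

Fix finitely many adapted charts $U_i$, each relatively compact in a larger one, and compact sets $V_i\subset U_i$ whose interiors cover $X$. The metric hypothesis gives $K^{-1}I\le a\le KI$ in these charts.

To avoid treating the initial time separately, set $a(t)=a(0)$ for $t<0$. The extension is locally in $W^{2,1}_\infty$. It satisfies (3), (4) and (7) almost everywhere, provided that for $t<0$ we redefine $\psi$ so that the right side of (4) vanishes. The new $\psi$ is bounded in terms of $(X,\omega_0,\Omega)$ and $\Psi$.

**Step 1: a gradient bound gives compactness.** *If such a solution satisfies $|Da|+|\psi|\le\Lambda$ on $Q_3$, then it is bounded in $W^{2,1}_m(Q_1)$ and $C^{1+\alpha}(Q_1)$ in terms of $K$ and $\Lambda$.*

Indeed, for $r\le1$, mollification in space gives $|a-a*\phi_r|\le Cr$ on $Q_2$. Moving one derivative in (4) onto $\phi_r$ gives $|\partial_t(a*\phi_r)|\le C/r$. Choosing $r=\frac12|t-s|^{1/2}$, we obtain
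$$
|a(z,t)-a(z,s)|\le C|t-s|^{1/2}\quad\text{on }Q_2.
$$
So the coefficients of $L$ are bounded in $C^\alpha(Q_2)$. Since $La$ is bounded by (7), we may apply (W) to each entry of $a$.

**Step 2: the gradient bound.** Let
$$
M=\max_i\ \max_{V_i\times[0,T]}|Da|.
$$
Since $a$ is a bounded tensor, $|Da|\le C(1+M)$ on each $U_i\times(-\infty,T]$.

Suppose that $M$ is not bounded in terms of $K_1$, $K_2$, $(X,\omega_0,\Omega)$ and $\Psi$. Then there are solutions $a_\nu$ with these same data, on intervals $[0,T_\nu]$, with $M_\nu\to\infty$. After passing to a subsequence, $M_\nu$ is attained at a point $(z_\nu,t_\nu)$ with $z_\nu$ in one fixed $V_i$. Put
$$
\tilde a_\nu(z,t)=a_\nu\big(z_\nu+M_\nu^{-1}z,\ t_\nu+M_\nu^{-2}t\big),\qquad t\le0.
$$
These matrices are defined on sets exhausting $Q_\infty$. They satisfy (3) and (4) with source $O(M_\nu^{-2})$, and
$$
K^{-1}I\le\tilde a_\nu\le KI,\qquad|D\tilde a_\nu|\le C,\qquad|D\tilde a_\nu(0,0)|=1.
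$$
By Step 1, a subsequence converges locally uniformly on $Q_\infty$, together with its spatial gradient, and locally weakly in $W^{2,1}_m$. The limit $\tilde a$ is locally $C^{1+\alpha}$ and solves (3) and (7) with $\psi=0$. Repeated use of (S) shows that it is smooth. Thus $\tilde a$ is an ancient solution with $|D\tilde a(0,0)|=1$.

By (5), $|D\log\det\tilde a_\nu|\le CK_2/M_\nu\to0$, so $\det\tilde a$ depends only on $t$. By Proposition 5, $\tilde a$ is constant. This is a contradiction, so $M$ is bounded.

**Step 3: higher estimates.** Apply Step 1 on cylinders of a fixed small size. This bounds $a$ in $C^{1+\alpha}(X\times[0,T])$. For $t\ge0$ the source $\psi$ is smooth, so the coefficients and the right side of (7) are bounded in $C^\alpha$. The initial value is smooth, so (S) bounds $a$ in $C^{2+\alpha}(X\times[0,T])$, and by induction in every $C^{k+\alpha}$.

All cylinders used have a fixed size, so no constant depends on $T$. By (2), the same bounds hold for $g$. This proves Theorem 1. ∎

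## 5. Removing the torsion hypothesis

The bound on $\tau$ was used only in the last paragraph of Step 2. The first assertion of Theorem 2 therefore follows once Proposition 5 is replaced by the following.

**Proposition 6.** *Every ancient solution is constant.*

The proof is an energy inequality followed by the classical compactness argument of partial regularity theory. It uses the Aubin–Lions lemma [Si]: for a ball $B$ and a bounded interval $J$, a sequence bounded in $L^2(J;H^1(B))$ whose time derivatives are bounded in $L^2(J;H^{-2}(B))$ is precompact in $L^2(B\times J)$.

*Proof.* **Energy inequality.** Let $P$ be a constant Hermitian matrix with $K^{-1}I\le P\le KI$. Put
$$
b=a-P,\qquad E=\operatorname{tr}(bhb)=\operatorname{tr}(a-2P+PhP),
$$
so that $0\le E\le K|b|^2$. Since $b$ also satisfies (3), equation (7) gives $L\operatorname{tr}a=-\partial_p\partial_{\bar q}(b^2)^{p\bar q}$. Lemma 3 gives $L\operatorname{tr}(PhP)\le-c|Da|^2$ with $c=c(n,K)>0$. By (6),
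$$
\partial_tE+c|Da|^2\le\partial_p\partial_{\bar q}\,(Ea-b^2)^{p\bar q}.
$$
Multiply by a standard cutoff that equals $1$ on $Q_{R/2}$ and vanishes near the parabolic boundary of $Q_R$. Integrate, and move $\partial_t$ and $\partial_p\partial_{\bar q}$ onto the cutoff. The boundary term at $t=0$ is nonnegative and can be dropped. This gives
$$
\int_{Q_{R/2}}|Da|^2\le\frac{C(n,K)}{R^2}\int_{Q_R}|a-P|^2.\tag{8}
$$

**Comparison of scales.** Let $P_R=\operatorname{avg}_{Q_R}a$ and
$$
\varepsilon(R)=\big(\operatorname{avg}_{Q_R}|a-P_R|^2\big)^{1/2}.
$$
By Lemma 4 and the boundedness of $a$, we have $P_R\to A$ and $\varepsilon(R)\to0$ as $R\to\infty$.

By interior estimates for the constant coefficient heat equation, we can fix $\theta\in(0,\frac14)$ such that every distributional solution of
$$
\partial_tv=A^{p\bar q}\partial_p\partial_{\bar q}v\ \text{ on }Q_{1/2},\qquad\int_{Q_{1/2}}|v|^2\le|Q_1|,\tag{9}
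$$
has oscillation at most $\frac12$ on $Q_\theta$. We claim that
$$
\varepsilon(\theta R)\le\varepsilon(R)\quad\text{for all sufficiently large }R.\tag{10}
$$

Suppose that (10) fails along a sequence $R\to\infty$. Then $\varepsilon(R)>0$ along this sequence, and we set
$$
v_R(z,t)=\frac{a(Rz,R^2t)-P_R}{\varepsilon(R)}.
$$
We have $\operatorname{avg}_{Q_1}|v_R|^2=1$, and $Dv_R$ is bounded in $L^2(Q_{1/2})$ by (8). Expand (4) about $P_R$. Three of the four linear terms vanish by (3), leaving
$$
\partial_tv_R^{j\bar k}=P_R^{p\bar q}\partial_p\partial_{\bar q}v_R^{j\bar k}+\partial_p\partial_{\bar q}\Big[\varepsilon(R)\big(v_R^{j\bar k}v_R^{p\bar q}-v_R^{j\bar q}v_R^{p\bar k}\big)\Big].
$$
The term in square brackets tends to $0$ in $L^1(Q_1)$. It is also bounded in $L^2(Q_1)$, because $\varepsilon(R)v_R$ is uniformly bounded. Hence $\partial_tv_R$ is bounded in $L^2_tH^{-2}_z$.

By the Aubin–Lions lemma, a subsequence of $v_R$ converges in $L^2(Q_{1/2})$ to a solution $v$ of (9). Therefore
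$$
1<\frac{\varepsilon(\theta R)}{\varepsilon(R)}\ \longrightarrow\ \Big(\operatorname{avg}_{Q_\theta}\big|v-\operatorname{avg}_{Q_\theta}v\big|^2\Big)^{1/2}\le\frac12.
$$
This contradiction proves (10).

For large $R$, iterating (10) gives $\varepsilon(R)\le\varepsilon(\theta^{-k}R)$, which tends to $0$ as $k\to\infty$. So $a$ is constant on every large $Q_R$. ∎

It remains to prove the second assertion of Theorem 2, which we do as in [FPPZ, §5]. If $\Psi=0$, Lemma 3 gives
$$
(n-2)\,L\log\rho=L\log\det h=\operatorname{tr}\Big(a\big[Lh+a^{p\bar q}(\partial_{\bar q}h)\,a\,(\partial_ph)\big]\Big)\le0.
$$
Both $\rho$ and $L$ are globally defined, so the maximum principle gives $\rho\le\max_X\rho(\cdot,0)$. Hence $\omega^n\ge c\,\omega_0^n$ for a fixed $c>0$. Together with $\omega\le K_1\omega_0$, this yields $\omega\ge cK_1^{1-n}\omega_0$, and the first assertion applies. This completes the proof of Theorem 2. ∎
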